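\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\vf{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[On the analytic systole of Riemannian manifolds]
{On the analytic systole of Riemannian manifolds: strictness and optimal gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analytic systole $\Lambda(M)$ of a Riemannian manifold $M$ is bounded from
below by the bottom $\lambda_0(\tilde M)$ of the spectrum of its universal cover.
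Ballmann, Matthiesen, and Mondal characterized the strictness of this inequality
for complete surfaces of finite type and asked about higher dimensions.
We characterize it for all Riemannian manifolds, with no assumption on dimension,
topology, or completeness.
We also estimate the gap $\Lambda(M)-\lambda_0(\tilde M)$, in terms of Ricci
curvature and diameter and, for closed surfaces of non-positive curvature,
in terms of systole, area, and Euler characteristic.
The latter estimate is optimal up to a universal factor in every genus.
Finally, we show that the infimum of $\Lambda$ over the closed hyperbolic surfaces
of genus $g$ and systole $s\le1$ is $1/4+\pi^2/(\ln(g/s)+O(1))^2$.
\end{abstract}

\maketitle

\section{Introduction}

The number of small eigenvalues of a surface is governed by its topology.
For a closed hyperbolic surface of genus $g$, Otal and Rosas \cite{OR} showed that
$[0,1/4]$ contains at most $2g-2$ eigenvalues, and Mondal \cite{Mo} enlarged this
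interval by an amount depending on systole and area.
Ballmann, Matthiesen, and Mondal \cite{BMM1,BMM2} then proved that a complete
Riemannian surface $S$ of finite type with $\chi(S)<0$ has at most $-\chi(S)$
eigenvalues in $[0,\Lambda(S)]$.
Here the \emph{analytic systole} $\Lambda(S)$ is the infimum of the first Dirichlet
eigenvalues of the discs, annuli, and cross caps in $S$.
It is never smaller than the bottom of the spectrum of the universal cover.
We are concerned with the questions when it is larger, and by how much.

Let $M$ be a connected Riemannian manifold of dimension $n\ge2$, not necessarily
complete, with universal cover $\tilde M$ and fundamental group $\Gamma$.
A manifold with boundary is replaced by its interior, which amounts to imposing
Dirichlet conditions.
We write $\Delta=-\dive\nabla$ and denote by $\lambda_0(M)$ the infimum of
$\int|\nabla f|^2/\int f^2$ over all non-zero $f\in C^\infty_c(M)$.
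Volumes, areas, and lengths are denoted by $|\cdot|$.
A \emph{domain} in $M$ is a compact and connected $n$-dimensional submanifold $F$
with smooth (possibly empty) boundary.
The image of $\pi_1(F)$ in $\Gamma$, which is defined up to conjugation,
is denoted by $\Gamma_F$.

Let $\cC$ be a non-empty class of amenable groups which is closed under
isomorphisms and under passing to subgroups, for example, the class of all cyclic,
all abelian, or all amenable groups.
Call a domain $F$ \emph{admissible} if $\Gamma_F\in\cC$, and set
\begin{equation}\label{defl}
  \Lambda_\cC(M)=\inf_F\lambda_0(F),\qquad
  \Lambda^{\ess}_\cC(M)=\sup_E\inf_{F\cap E=\emptyset}\lambda_0(F),
\end{equation}
where $F$ runs through the admissible domains and $E$ through the compact subsets
of $M$.
We drop the index if $\cC$ is the class of cyclic groups.
For surfaces, $\Lambda$ is then the analytic systole as above;
see Lemma \ref{fill}.
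Since amenable coverings preserve the bottom of the spectrum \cite{Br,BMP}, we have
\begin{equation}\label{weak}
  \lambda_0(\tilde M)\le\Lambda_\cC(M)\le\Lambda^{\ess}_\cC(M).
\end{equation}
Moreover, $\Lambda^{\ess}_\cC(M)$ is at least the bottom
$\lambda_{\ess}(M)=\sup_E\lambda_0(M\setminus E)$ of the essential spectrum.
Both are infinite if $M$ is closed.

\subsection{Statement of main results}
The main theorem of \cite{BMM3} says that a complete surface $S$ of finite type
with non-cyclic fundamental group satisfies $\Lambda(S)>\lambda_0(\tilde S)$
precisely when $\lambda_{\ess}(S)>\lambda_0(\tilde S)$.
Our first result removes all assumptions on the manifold.

\begin{thm}\label{main1}
For any connected Riemannian manifold $M$, we have
$\Lambda_\cC(M)>\lambda_0(\tilde M)$ if and only if
\begin{enumerate}
\item some finitely generated subgroup of $\pi_1(M)$ is not in $\cC$, and
\item $\Lambda^{\ess}_\cC(M)>\lambda_0(\tilde M)$.
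\end{enumerate}
\end{thm}

The ends of a surface of finite type have annular neighborhoods, so that
$\Lambda^{\ess}=\lambda_{\ess}$ for such a surface.
Thus Theorem \ref{main1} contains the theorem of \cite{BMM3}.
In general, $\Lambda^{\ess}$ cannot be replaced by $\lambda_{\ess}$,
not even for hyperbolic surfaces; see Section \ref{susinf}.

\begin{cor}\label{closed}
A closed Riemannian manifold $M$ satisfies $\Lambda(M)>\lambda_0(\tilde M)$
if and only if $\pi_1(M)$ is not cyclic.
\end{cor}

The last question in \cite[Section 8]{BMM3} asks for conditions under which,
in higher dimensions, the infimum of $\lambda_0$ over tubular neighborhoods of
essential simple loops exceeds $\lambda_0(\tilde M)$.
That infimum is at least $\Lambda(M)$, and hence Theorem \ref{main1} and
Corollary \ref{closed} provide such conditions.

The proof in \cite{BMM3} is indirect and does not estimate the gap.
Our next two results do.

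\begin{thm}\label{main2}
Let $M$ be complete with $\operatorname{Ric}\ge-(n-1)k^2$, where $k\ge0$.
Suppose that, for each $x\in M$, the loops at $x$ of length at most $2R$ generate a
subgroup of $\pi_1(M,x)$ which is not in $\cC$. Then
\begin{equation*}
  \Lambda_\cC(M)\ge\lambda_0(\tilde M)+R^{-2}e^{-C(n)(1+kR)}.
\end{equation*}
In particular, this holds with $R=\diam M$ if $M$ is closed and
$\pi_1(M)\notin\cC$.
\end{thm}

No bound on volume or injectivity radius is needed here.
For surfaces of non-positive curvature $K$, we can also dispense with the lower
curvature bound.
We denote by $\sys(S)$ the least length of a non-contractible loop in $S$.

\begin{thm}\label{main3}
If $S$ is a closed Riemannian surface with $K\le0$ and $\chi(S)<0$, then
\begin{equation*}
  \frac{\Lambda(S)}{\lambda_0(\tilde S)}\ge1+\frac{\sys(S)^2}{5|\chi(S)|\,|S|}
  \quad\text{and}\quad
  \Lambda(S)-\lambda_0(\tilde S)\ge\frac{\sys(S)^4}{2|\chi(S)|\,|S|^3}.
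\end{equation*}
\end{thm}

Both inequalities are optimal up to the numerical factors,
and the exponential decay in Theorem \ref{main2} cannot be avoided.

\begin{prop}\label{opt}
There are constants $C,k>0$ with the following properties.
\begin{enumerate}
\item
Each closed orientable surface $S$ of genus at least two carries metrics with
$K\le0$ and with $\sys(S)^2/|S|$ arbitrarily small such that
\begin{equation*}
  \frac{\Lambda(S)}{\lambda_0(\tilde S)}\le1+\frac{C\sys(S)^2}{|\chi(S)|\,|S|}
  \quad\text{and}\quad
  \Lambda(S)-\lambda_0(\tilde S)\le\frac{C\sys(S)^4}{|\chi(S)|\,|S|^3}.
\end{equation*}
\item
There are closed surfaces $S$ with $\chi(S)<0$, $-k^2\le K\le0$, and arbitrarily
large diameter such that $\Lambda(S)-\lambda_0(\tilde S)\le Ce^{-\diam(S)/3}$.
\end{enumerate}
\end{prop}

\begin{rem}
For closed surfaces with $K\le\kappa\le0$, it is shown in \cite{BMM3} that
\begin{equation}\label{old}
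  \Lambda(S)\ge-\frac\kappa4+\frac{\sys(S)^2}{|S|^2},
\end{equation}
and the relation of this bound to $\lambda_0(\tilde S)$ is left open there.
By Proposition \ref{opt}, we cannot substitute $\lambda_0(\tilde S)$ for
$-\kappa/4$ in \eqref{old}, even if the last term is multiplied by a positive
constant depending on the genus.
Theorem \ref{main3} is the correct replacement.
It fails without the curvature assumption; see Section \ref{suscur}.
\end{rem}

For closed hyperbolic surfaces of a given topological type and small systole $s$,
the estimates of \cite{BMM3} place $\Lambda(S)-1/4$ between multiples of $s^2$ and
of $1/\ln^2s$.
Our last result closes this gap and also gives the optimal dependence on the genus.

\begin{thm}\label{main4}
Let $S$ be a closed Riemannian surface with $K\le-1$, and set
$\sigma=\min\{\sys(S),1\}$. Then
\begin{equation}\label{logb}
  \Lambda(S)\ge\frac14+\frac{\pi^2}{\big(\ln(|\chi(S)|/\sigma)+8\big)^2}.
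\end{equation}
Conversely, for $0<s\le1$, we have:
\begin{enumerate}
\item
Every closed hyperbolic surface $S$ with systole $s<1$ satisfies
$\Lambda(S)\le1/4+\pi^2/\ln^2(1/s)$.
\item
In each genus $g\ge2$, there is a closed orientable hyperbolic surface $S$ with
systole $s$ and $\Lambda(S)\le1/4+\pi^2/\ln^2(|\chi(S)|/s)$.
\end{enumerate}
\end{thm}

Thus, for $\sys(S)\le1$, nothing in \eqref{logb} can be improved except for the
number $8$.
By \cite{BMM1}, our lower bounds pass to the eigenvalue $\lambda_{-\chi(S)}$.
For example, we get the following estimate, where \cite{Mo,BMM3} give a gap of
order $\sys(S)^2/g^2$.

\begin{cor}
A closed orientable hyperbolic surface $S$ of genus $g$ satisfies
\begin{equation*}
  \lambda_{2g-2}(S)>\frac14+\frac{\pi^2}{\big(\ln((2g-2)/\sigma)+8\big)^2},
  \quad\text{where $\sigma=\min\{\sys(S),1\}$.}
\end{equation*}
\end{cor}

\subsection{Main problems and arguments}
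A domain $F$ lifts to $\hat M=\Gamma_F\backslash\tilde M$.
The main problem is that $\hat M$ varies with $F$.
In \cite{BMM3}, two-dimensional isoperimetric inequalities are used to reduce to
finitely many coverings, on which limits of ground states can then be taken.
We avoid limits altogether.
A positive eigenfunction $u$ on $\hat M$ turns
$\int|\nabla f|^2-\lambda_0(\hat M)\int f^2$ into the weighted Dirichlet integral
of $f/u$.
Since the lift of $F$ meets each fiber at most once, $f/u$ vanishes on a definite
part of each sufficiently large region of $\hat M$.
The inequalities of Harnack and Poincar\'e then give estimates which do not depend
on the covering.

The scheme of renormalizing with a positive eigenfunction, applying Harnack's
inequality on the translates of a compact set, and cutting off near infinity was
used by Polymerakis \cite{Po2} to compare the spectra of two covering spaces.
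In his work, the local estimate comes from non-amenability.
Here it comes from the zeros of $f$, as in the familiar lower bounds for Dirichlet
Laplacians on sets with relatively dense complement; see \cite{SS}.

For Theorem \ref{main3}, we show that the Dirichlet integral of $\ln u$ over $F$ is
at most $5\pi|\chi(S)|$ and combine this with a version of the inequality of Payne
and Rayner \cite{PR}.
Theorem \ref{main4} uses the same isoperimetric inequalities as \eqref{old}.
The gain comes from keeping the whole isoperimetric profile, as in the
Faber--Krahn inequality, and not only the Cheeger constant.

\subsection{Structure of the article}
Sections \ref{seciso} and \ref{secgs} deal with admissible domains in surfaces and
their ground states, Section \ref{secpos} with positive eigenfunctions on covering
spaces.
Theorems \ref{main2}, \ref{main3}, and \ref{main4} are proved in
Section \ref{secquan}.
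The proof of Theorem \ref{main1} is in Section \ref{secqual} and depends only on
the first part of Section \ref{secpos}.
Section \ref{secrem} contains examples, among them those of Proposition \ref{opt}.

\section{Isoperimetric inequalities}\label{seciso}

In this and the next section, $\cC$ is the class of cyclic groups.
A domain $F$ in a surface $S$ is \emph{incompressible} if $\pi_1(F)\to\pi_1(S)$ is
injective.

\begin{lem}\label{fill}
Let $S$ be a surface with non-cyclic fundamental group and $F\subseteq S$ be an
admissible domain.
Then $F$ lies in a domain $F'$ with $\partial F'\subseteq\partial F$ which is a
disc, an incompressible annulus, or an incompressible cross cap.
\end{lem}

\begin{proof}
A boundary circle of $F$ which is contractible in $S$ bounds a disc $D$
\cite[Theorem 1.7]{Ep}.
If $F\subseteq D$, take $F'=D$.
Otherwise $D$ meets $F$ only in $\partial D$, and we replace $F$ by $F\cup D$,
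which does not change $\Gamma_F$.
After finitely many steps, we arrive at a disc or at a domain none of whose
boundary circles is contractible in $S$.
Such a domain is incompressible.
It therefore has cyclic fundamental group and, being different from $S$,
non-empty boundary.
\end{proof}

Hence \eqref{defl} agrees with the definition in \cite{BMM3} if $\pi_1(S)$ is not
cyclic.
If it is cyclic, both definitions give $\lambda_0(S)$;
compare \cite[Section 8]{BMM3}.

\begin{lem}\label{iso}
Let $S$ be a closed surface with $K\le\kappa\le0$ and systole $s$,
and let $G$ be a finite disjoint union of admissible domains in $S$. Then
\begin{equation*}
  |\partial G|^2\ge-\kappa|G|^2+\min\{4\pi|G|,4s^2\}.
\end{equation*}
\end{lem}

\begin{proof}
Suppose first that $G$ is connected.
The right hand side is non-decreasing in $|G|$.
By Lemma \ref{fill}, we may therefore assume that $G$ is a disc or an
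incompressible annulus or cross cap.
We use two classical inequalities; see \cite[\S2]{BZ} or \cite[Section 2]{BMM3}.
A disc satisfies $|\partial G|^2\ge-\kappa|G|^2+4\pi|G|$.
An annulus or a cross cap satisfies $|\partial G|^2\ge-\kappa|G|^2+\ell^2$, where
$\ell$ is the sum, over the boundary circles of $G$, of the least lengths in their
free homotopy classes in $G$.
For an incompressible annulus, $\ell\ge2s$.
The boundary of an incompressible cross cap represents the square of a non-trivial
element of $\pi_1(S)$.
Since $K\le0$, closed geodesics are shortest in their free homotopy classes,
and so again $\ell\ge2s$.

In general, let $G_i$ be the components of $G$ and $b_i\ge0$ be given by
$b_i^2=\min\{4\pi|G_i|,4s^2\}$.
The triangle inequality in $\R^2$ yields
$|\partial G|^2\ge-\kappa|G|^2+(\sum b_i)^2$, and
$(\sum b_i)^2\ge\sum b_i^2\ge\min\{4\pi|G|,4s^2\}$.
\end{proof}

For $S$ as in Lemma \ref{iso}, open balls of radius $s/2$ are embedded discs of
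area at least $\pi s^2/4$. Hence
\begin{equation}\label{sysarea}
  s^2/|S|\le4/\pi.
\end{equation}

\section{On the ground state}\label{secgs}

Let $S$ be a closed surface with $K\le0$ and systole $s$, and let $F$ be an
admissible domain in $S$.
Set $\lambda=\lambda_0(F)>0$ and let $\vf$ be the ground state of $F$, that is,
the positive Dirichlet eigenfunction with $\int_F\vf^2=1$.
For $0\le t\le m=\max\vf$, put
\begin{equation*}
  F_t=\{\vf\ge t\},\qquad A(t)=|F_t|,\qquad P(t)=\lambda\int_{F_t}\vf.
\end{equation*}
For regular values $t$, the components of $F_t$ are admissible domains,
and $P(t)=\int_{\partial F_t}|\nabla\vf|$ by Green's formula.
Since $\Delta\vf>0$ in the interior of $F$, the critical set of $\vf$ has measure
zero.
By the coarea formula, $A$ and $P$ are therefore absolutely continuous on $[0,m]$,
they vanish at $m$, and
$-A'=\int_{\partial F_t}|\nabla\vf|^{-1}>0$ and $P'=\lambda tA'$ almost everywhere.
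The Schwarz inequality, the coarea formula, and Cavalieri's principle give
\begin{equation}\label{level}
  |\partial F_t|^2\le-A'P,\qquad
  \int_0^mP\,dt=\lambda,\qquad
  \int_0^m2tA\,dt=1.
\end{equation}

The next lemma is obtained by the argument of Payne and Rayner \cite{PR}.

\begin{lem}\label{pr}
We have $\lambda\big(\int_F\vf\big)^2\ge4s^2/|S|$.
In particular, $\Lambda(S)\ge4s^2/|S|^2$.
\end{lem}

\begin{proof}
Set $\alpha=4s^2/|S|$.
By \eqref{sysarea}, $\alpha<4\pi$, and so Lemma \ref{iso} gives
$|\partial F_t|^2\ge\alpha A(t)$. By \eqref{level},
\begin{equation*}
  \lambda\alpha=\lambda\int_0^m2t\alpha A\,dt
  \le-\int_0^m2PP'\,dt=\lambda^2\Big(\int_F\vf\Big)^2.
\end{equation*}
The second claim follows since $(\int_F\vf)^2\le|S|$.
\end{proof}

\begin{lem}\label{ricc}
Suppose that $K\le-1$ and set $I(a)^2=a^2+\min\{4\pi a,4s^2\}$.
Let $\mu\in\R$ and $\xi\colon[0,|S|]\to\R$ be continuous and piecewise $C^1$ with
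$\xi(0)=0$ and $\xi'-\xi^2/I^2\ge\mu$.
Then $\lambda\ge\mu$.
\end{lem}

\begin{proof}
By Lemma \ref{iso} and \eqref{level}, $I(A)^2\le-A'P$.
Hence, for almost all $t$,
\begin{equation*}
  2t\xi(A)\le\frac{I(A)^2}{-A'}-t^2\frac{\xi(A)^2}{I(A)^2}A'
  \le P-t^2(\xi'(A)-\mu)A',
\end{equation*}
that is, $P\ge(t^2\xi(A))'-\mu t^2A'$.
The function $t^2\xi(A)$ is absolutely continuous and vanishes at $0$ and $m$.
Integration gives $\lambda\ge\mu\int_0^m2tA\,dt=\mu$.
\end{proof}

\section{On positive eigenfunctions}\label{secpos}

We need two facts, which hold for connected Riemannian manifolds $N$ whether they
are complete or not.
First, there is a positive smooth function $u$ on $N$ with
$\Delta u=\lambda_0(N)u$; see \cite[Theorem 2.1]{Su} or \cite[Section 2]{Po2}.
Second, $\lambda_0(N)\le\lambda_0(\tilde N)$, with equality if $\pi_1(N)$ is
amenable \cite{BMP}.

Given a domain $F$ in $M$, consider the Riemannian coverings
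\begin{equation*}
  \tilde M\xrightarrow{\ q\ }\hat M=\Gamma_F\backslash\tilde M
  \xrightarrow{\ p\ }M.
\end{equation*}
The inclusion of $F$ into $M$ lifts to an isometric embedding into $\hat M$.
We identify $F$ with its image and extend functions $f\in C^\infty_c(\mathring F)$
by zero to $\hat M$. Then
\begin{equation}\label{fiber}
  \text{each fiber of $p$ contains at most one point where $f\ne0$.}
\end{equation}
Fix $u>0$ on $\hat M$ with $\Delta u=\hat\lambda u$,
where $\hat\lambda=\lambda_0(\hat M)$.
We have $0\le\hat\lambda\le\lambda_0(\tilde M)$,
and $\hat\lambda=\lambda_0(\tilde M)$ if $F$ is admissible. Set
\begin{equation*}
  Q(f)=\int_F|\nabla f|^2-\hat\lambda\int_Ff^2.
\end{equation*}
The first of the following formulas is the classical ground state transformation.

\begin{lem}\label{gst}
If $f$ is smooth on $F$ and vanishes on $\partial F$, then
\begin{gather}
  Q(f)=\int_Fu^2|\nabla(f/u)|^2,\label{gst1}\\
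  \hat\lambda^2\Big(\int_Ff\Big)^2\le Q(f)\int_F|\nabla\ln u|^2.\label{gst2}
\end{gather}
\end{lem}

\begin{proof}
The field $X=\nabla\ln u$ satisfies $-\dive X=\hat\lambda+|X|^2$.
Multiplying by $f^2$ and by $f$, respectively, and integrating by parts, we get
\begin{equation*}
  \int_F|\nabla f-fX|^2=Q(f)
  \quad\text{and}\quad
  \int_F\la X,\nabla f-fX\ra=\hat\lambda\int_Ff.
\end{equation*}
The first identity is \eqref{gst1}.
The Schwarz inequality, applied to the second, gives \eqref{gst2}.
\end{proof}

To exploit \eqref{gst2} on surfaces, we need a gradient estimate which does not
involve a lower curvature bound.
Its first step is a variant of the bound of P\'olya and Szeg\H o \cite{PS} for the
first eigenvalue in terms of the conformal radius.

\begin{lem}\label{grad}
Let $(S,g)$ be a closed surface with $K\le0$ and $\chi(S)<0$, and let $h$ be the
hyperbolic metric conformal to $g$.
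If $u>0$ solves $\Delta u=\lambda_0(\tilde S)u$ on $(\tilde S,g)$,
then $|d\ln u|_h^2\le5/2$.
\end{lem}

\begin{proof}
Write $\lambda_0=\lambda_0(\tilde S)$.
Given $x\in\tilde S$, identify $\tilde S$ conformally with the unit disc so that
$x=0$.
Then $h=4(1-r^2)^{-2}|dz|^2$ and $g=\rho|dz|^2$, where $r=|z|$.
Since $K\le0$, the function $\ln\rho$ is subharmonic, and hence so is $\rho$.
For $a<1$, the function $\max\{a^2-r^2,0\}$ has Dirichlet integral $2\pi a^4$,
and, by the mean value inequality for $\rho$, the integral of its square with
respect to $g$ is at least $\rho(0)\pi a^6/3$.
Letting $a\to1$, we get $\lambda_0\rho(0)\le6$.
Since $x$ is arbitrary, $\lambda_0g\le\frac32h$ everywhere, that is,
\begin{equation}\label{schwarz}
  \lambda_0\rho\le6(1-r^2)^{-2}.
\end{equation}

In the rest of the proof, gradients and integrals are Euclidean.
Since $u$ is positive and superharmonic, it has a Riesz decomposition
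\begin{equation*}
  u(\zeta)=v(\zeta)+\frac1{2\pi}\int
  \ln\Big|\frac{1-\bar z\zeta}{\zeta-z}\Big|\,(\lambda_0\rho u)(z),
\end{equation*}
where $v\ge0$ is harmonic and the integral is over $|z|<1$.
At $\zeta=0$, the logarithm is equal to $-\ln r$, and its gradient with respect to
$\zeta$ has norm $1/r-r$.
By Harnack's inequality, $|\nabla v(0)|\le2v(0)$. Therefore
\begin{equation*}
  |\nabla u(0)|\le2u(0)
  +\frac1{2\pi}\int\Big(\frac1r-r+2\ln r\Big)\lambda_0\rho u.
\end{equation*}
The term in parentheses is non-negative, and the mean values of $u$ over circles
about $0$ are at most $u(0)$.
With \eqref{schwarz}, we obtain
\begin{align*}
  \frac{|\nabla u(0)|}{u(0)}
  &\le2+6\int_0^1\frac{1-r^2+2r\ln r}{(1-r^2)^2}\,dr\\
  &=2+6\Big[\ln(1+r)+\frac{r^2\ln r}{1-r^2}\Big]_0^1=6\ln2-1<\sqrt{10}.
\end{align*}
The claim follows since $h=4|dz|^2$ at $0$.
\end{proof}

\section{Quantitative estimates of the analytic systole}\label{secquan}

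We start with the estimate in arbitrary dimension.
Besides the Bishop--Gromov inequality, it uses two results on complete manifolds
with $\operatorname{Ric}\ge-(n-1)k^2$.
By the gradient estimate of Cheng and Yau, in the form of \cite[Theorem 6.1]{Li},
a positive global solution of $\Delta u=\lambda u$ with $\lambda\ge0$ satisfies
$|\nabla\ln u|\le(n-1)k$.
By Buser's inequality \cite{Bu1}, see also \cite[Section 5.6]{SC},
balls $U$ of radius $r$ satisfy the Poincar\'e inequality
\begin{equation}\label{poin}
  \int_U(v-\bar v)^2\le C_U\int_U|\nabla v|^2
\end{equation}
with $C_U=r^2e^{C(n)(1+kr)}$, where $\bar v$ is the mean value of $v$ over $U$.

For any $U$ which satisfies \eqref{poin} and any $v$ which vanishes on a subset
$Z\subseteq U$ of positive measure, we have $|Z|\bar v^2\le\int_U(v-\bar v)^2$,
and hence
\begin{equation}\label{poin2}
  \int_Uv^2\le\Big(1+\frac{|U|}{|Z|}\Big)C_U\int_U|\nabla v|^2.
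\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
We denote by $C$ various constants which depend only on $n$.
Let $F$ be admissible and $f\in C_c^\infty(\mathring F)$,
and use the notation of Section \ref{secpos}.
For $x\in\hat M$, the group $p_*\pi_1(\hat M,x)$ is isomorphic to $\Gamma_F$,
so that all its subgroups are in $\cC$.
Hence some loop at $p(x)$ of length at most $2R$ does not lift to a loop at $x$.
Thus the fiber through $x$ contains a point $x'\ne x$ with $d(x,x')\le2R$.

Let $z\in\hat M$, $U=B(z,3R)$, $Z=U\cap\{f=0\}$, and $W=B(z,R)\setminus Z$.
If $x\in W$, then $x'\in Z$, by \eqref{fiber}.
Since $p$ is injective on $W$, we get $|W|=|p(W)|\le|p(Z)|\le|Z|$.
Therefore
\begin{equation*}
  2|Z|\ge|B(z,R)|\ge e^{-C(1+kR)}|U|,
\end{equation*}
by the Bishop--Gromov inequality.
The gradient estimate gives $\sup_Uu\le e^{CkR}\inf_Uu$.
Applying \eqref{poin2} to $v=f/u$, we conclude that
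\begin{equation*}
  \int_Uf^2\le R^2e^{C(1+kR)}\int_Uu^2|\nabla(f/u)|^2.
\end{equation*}
Now let $z$ run through a maximal $R$-separated subset of $\hat M$.
The balls $B(z,3R)$ cover $\hat M$ with multiplicity at most $e^{C(1+kR)}$,
again by the Bishop--Gromov inequality.
Summing up and using \eqref{gst1}, we get $\int f^2\le R^2e^{C(1+kR)}Q(f)$.
Since $\hat\lambda=\lambda_0(\tilde M)$, this is the asserted estimate.

If $M$ is closed, then $\pi_1(M,x)$ is generated by loops of length at most
$2\diam M$, for each $x\in M$ \cite[Proposition 3.22]{Gr}.
This gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Set $s=\sys(S)$, $\chi=\chi(S)$, $\tau=s^2/(|\chi||S|)$,
and $\lambda_0=\lambda_0(\tilde S)$.
Note that $\lambda_0>0$, since $\tilde S$ is bi-Lipschitz diffeomorphic to the
hyperbolic plane.
Let $F$ be admissible with ground state $\vf$ and $\lambda=\lambda_0(F)$,
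and let $u$ be as in Section \ref{secpos}.
Lemma \ref{grad} applies to $u\circ q$.
By the conformal invariance of the Dirichlet integral and the Gauss--Bonnet
formula,
\begin{equation*}
  \int_F|\nabla\ln u|^2\le\frac52|F|_h\le5\pi|\chi|.
\end{equation*}
Since $Q(\vf)=\lambda-\lambda_0$, \eqref{gst2} and Lemma \ref{pr} yield
\begin{equation*}
  \frac{\lambda}{\lambda_0}\Big(\frac{\lambda}{\lambda_0}-1\Big)
  \ge\frac4\pi\cdot\frac\tau5.
\end{equation*}
By \eqref{sysarea}, $\tau\le4/\pi$, and hence $1+\tau/5<1.26<4/\pi$.
It follows that $\lambda/\lambda_0\ge1+\tau/5$, which proves the first inequality.
Together with Lemma \ref{pr}, it implies the second:
\begin{equation*}
  \Lambda(S)-\lambda_0\ge\frac{\tau}{5+\tau}\Lambda(S)
  \ge\frac\tau8\cdot\frac{4s^2}{|S|^2}=\frac{s^4}{2|\chi||S|^3}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main4}]
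Set $T=\ln(|\chi(S)|/\sigma)+8$ and $\omega=\pi/T\le\pi/8$.
For $0\le a\le|S|$, define
\begin{equation*}
  \theta(a)=5+\ln\max\{1,2a/\sigma\},\qquad
  y(a)=\tfrac12-\omega\cot(\omega\theta(a)).
\end{equation*}
Since $|S|\le2\pi|\chi(S)|$ and $\ln4\pi<3$, we have $0<\omega\theta<\pi$,
and $y$ is well defined.
We check that $\xi(a)=ay(a)$ satisfies the assumption of Lemma \ref{ricc} with
$\mu=1/4+\omega^2$.

For $a>\sigma/2$, we have $ay'=\omega^2+(y-1/2)^2$ and $I(a)^2\ge a^2$. Hence
\begin{equation*}
  \xi'-\xi^2/I^2\ge y+ay'-y^2=1/4+\omega^2.
\end{equation*}
For $0<a<\sigma/2$, we have $\min\{4\pi a,4\sys(S)^2\}\ge16a^2$,
and so $I(a)^2\ge17a^2$.
Here $y$ is the constant $y_0=1/2-\omega\cot5\omega$.
Since $\cot5\omega\ge-1$ and since $\cot x\le1/x-x/3$ on $(0,\pi)$, we have
$3/10+5\omega^2/3\le y_0\le1/2+\pi/8<9/10$. Hence
\begin{equation*}
  \xi'-\xi^2/I^2\ge y_0-y_0^2/17\ge y_0-1/20\ge1/4+\omega^2.\qedhere
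\end{equation*}
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main4}]
Suppose that $S$ contains a half-collar of width $w\ge1/2$, that is, an annulus
$(0,w)\times\R/\ell\Z$ with metric $dr^2+\cosh^2r\,d\vartheta^2$.
Let $v=\sin(\pi r/w)$ and $f=v/\sqrt{\cosh r}$.
Then $\int_0^wf^2\cosh r\,dr=w/2$ and
\begin{equation*}
  \int_0^w(f')^2\cosh r\,dr
  =\int_0^w\Big((v')^2+\frac{v^2}4+\frac{v^2}{4\cosh^2r}\Big)dr.
\end{equation*}
Using $v\le\pi r/w$ and $\int_0^\infty r^2\cosh^{-2}r\,dr=\pi^2/12$, we get
\begin{equation}\label{collar}
  \Lambda(S)\le\frac14+\frac{\pi^2}{w^2}\Big(1+\frac{\pi^2}{24w}\Big)
  \le\frac14+\frac{\pi^2}{(w-1/4)^2}.
\end{equation}
Set $w(x)=\arsinh(1/\sinh x)$.
For $0<x\le1$, we have $w(x)\ge\ln(2/\sinh x)\ge\ln(1/x)+1/2$.
By the collar theorem \cite[Chapters 3 and 4]{Bu2}, a simple closed geodesic of
length $\ell$ in a closed orientable hyperbolic surface has half-collars of width
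$w(\ell/2)$ on both sides, the same holds on the inner side of a boundary geodesic
of a pair of pants, and disjoint geodesics have disjoint collars.

(1) A shortest closed geodesic of $S$ is simple, and its preimage in the
orientation cover consists of one simple closed geodesic of length $2s$ or two
disjoint ones of length $s$.
In either case, $S$ contains a half-collar of width $w(s)$,
and \eqref{collar} gives the claim.

(2) Let $N=g-1$.
Glue two pairs of pants with boundary lengths $s/N,1,1$ along the last two boundary
geodesics to obtain a torus with two holes.
Its fundamental group has a homomorphism to $\Z$ which maps the two boundary
circles to $\pm1$.
The associated $N$-fold cyclic covering has two boundary geodesics, of length $s$.
Gluing these together, we get a closed orientable hyperbolic surface $S$ with
$\chi(S)=-2N$.
It is divided into coverings of the two pairs of pants by geodesics of length at
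least $s$, all with half-collars of width at least $w(1/2)>1$.
Any other primitive closed geodesic of $S$ crosses one of these collars or covers
a non-simple closed geodesic in a pair of pants.
In both cases its length exceeds $1$; see \cite[Section 4.2]{Bu2}.
Hence $\sys(S)=s$.
Since $S$ contains a half-collar of width $w(s/2N)\ge\ln(|\chi(S)|/s)+1/2$,
the claim follows from \eqref{collar}.
\end{proof}

\section{Qualitative estimates of the analytic systole}\label{secqual}

Let now $M$ be an arbitrary connected Riemannian manifold.
Theorem \ref{main1} rests on the following Hardy inequality,
in which the constant does not depend on the domain.

\begin{prop}\label{hardy}
Let $\Gamma_0\subseteq\Gamma$ be a finitely generated subgroup and $E\subseteq M$
be compact.
Then there is a constant $c>0$ such that
\begin{equation*}
  \int_F|\nabla f|^2
  \ge\lambda_0(\Gamma_F\backslash\tilde M)\int_Ff^2+c\int_{F\cap E}f^2
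\end{equation*}
for all domains $F$ such that $\Gamma_F$ contains no conjugate of $\Gamma_0$
and all $f\in C^\infty_c(\mathring F)$.
\end{prop}

\begin{proof}
Choose generators $\gamma_1,\dots,\gamma_l$ of $\Gamma_0$ and a small compact ball
$B\subseteq\tilde M$.
Let $U$ be a domain in $\tilde M$ which contains $B,\gamma_1B,\dots,\gamma_lB$ and
whose image in $M$ contains $E$.
Being compact and connected with smooth boundary, $U$ satisfies \eqref{poin} with
some constant $C_U$.
By Harnack's inequality, there is a constant $H$ such that
$\max_Uw\le H\min_Uw$ for all positive solutions of $\Delta w=\lambda w$ on
$\tilde M$ with $0\le\lambda\le\lambda_0(\tilde M)$.
Let $\nu(y)$ be the number of points of $U$ above $y\in M$.
Then $\nu\ge1$ on $E$, and $\nu$ is bounded since $\Gamma$ acts properly
discontinuously.
None of these data depends on $F$.

Let $F$ and $f$ be as in the statement, and use the notation of
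Section \ref{secpos}.
For $\gamma\in\Gamma$, consider the local isometry
$q_\gamma=q\circ\gamma\colon\tilde M\to\hat M$.
By assumption, $\gamma\gamma_i\gamma^{-1}\notin\Gamma_F$ for some $i$.
Hence, for all $x\in B$, the points $q_\gamma(x)$ and $q_\gamma(\gamma_ix)$ are
different and lie in the same fiber of $p$.
By \eqref{fiber}, the zero set $Z$ of $f\circ q_\gamma$ in $U$ satisfies
$B\subseteq Z\cup\gamma_i^{-1}Z$, and so $|Z|\ge|B|/2$.
We apply \eqref{poin2} to $(f/u)\circ q_\gamma$ and Harnack's inequality to
$u\circ q_\gamma$ and get
\begin{equation}\label{local}
  \int_Uf^2\circ q_\gamma\le C_1\int_U\big(u^2|\nabla(f/u)|^2\big)\circ q_\gamma,
\end{equation}
where $C_1=H^2(1+2|U|/|B|)C_U$.

Let $\gamma$ run through representatives of the cosets $\Gamma_F\gamma$.
For each $x\in\tilde M$, the points $q_\gamma(x)$ then run exactly once through a
fiber of $p$. Therefore
\begin{equation*}
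  \sum_\gamma\int_U\psi\circ q_\gamma=\int_{\hat M}\psi\cdot(\nu\circ p)
\end{equation*}
for all measurable $\psi\ge0$ on $\hat M$.
Summing \eqref{local} and using \eqref{gst1}, we obtain
$\int_{F\cap E}f^2\le C_1(\max\nu)\,Q(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If (1) fails, then all domains are admissible, because their fundamental groups are
finitely generated.
Since $M$ is exhausted by domains, we then have
$\Lambda_\cC(M)=\lambda_0(M)\le\lambda_0(\tilde M)$.
The necessity of (2) is clear from \eqref{weak}.

Suppose now that (1) and (2) hold, and let $\Gamma_0\notin\cC$ be a finitely
generated subgroup of $\Gamma$.
There are a compact set $E_0\subseteq M$ and a $\delta>0$ such that
$\lambda_0(F')\ge\lambda_0(\tilde M)+\delta$ for all admissible domains
$F'\subseteq M\setminus E_0$.
Choose a smooth function $\eta\colon M\to[0,1]$ which vanishes near $E_0$ and is
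equal to $1$ outside a compact set $E$.
(If $M$ is closed, take $E_0=E=M$ and $\eta=0$.)
Let $c$ be the constant of Proposition \ref{hardy} for $\Gamma_0$ and $E$.

Let $F$ be admissible and $f\in C^\infty_c(\mathring F)$.
Then $\hat\lambda=\lambda_0(\tilde M)$, and $\Gamma_F$ contains no conjugate of
$\Gamma_0$.
Hence $c\int_Ef^2\le Q(f)$.
The support of $\eta f$ is a compact subset of $\mathring F\setminus E_0$.
It thus lies in the interior of a finite disjoint union of domains in
$\mathring F\setminus E_0$, and these are admissible since they are contained in
$F$.
By the choice of $\delta$ and by \eqref{gst1},
\begin{equation*}
  \delta\int\eta^2f^2\le Q(\eta f)\le2Q(f)+2\int|\nabla\eta|^2f^2\le C_2Q(f),
\end{equation*}
where $C_2=2+2\max|\nabla\eta|^2/c$. We conclude that
\begin{equation*}
  \int f^2\le\int_Ef^2+\int\eta^2f^2\le\Big(\frac1c+\frac{C_2}\delta\Big)Q(f).
\end{equation*}
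Hence $\Lambda_\cC(M)\ge\lambda_0(\tilde M)+(1/c+C_2/\delta)^{-1}$.
\end{proof}

\section{Remarks, examples, and questions}\label{secrem}

\subsection{Surfaces with a long handle}\label{sushan}
Both parts of Proposition \ref{opt} come from one family of surfaces.
Take a complete hyperbolic metric of finite area on the twice punctured torus,
and let $Y$ be the compact surface obtained by cutting off the cusps along the
horocycles of length $1$.
Since $\pi_1(Y)$ is not amenable, the bottom of the Neumann spectrum of the
universal cover $\tilde Y$ is positive \cite[Theorem 4.1]{Po1}.
Furthermore, the divergence theorem, applied to $f^2$ times the lift of a vector
field on $Y$ which extends the outer normal, bounds $\int_{\partial\tilde Y}f^2$
by a multiple of $\int_{\tilde Y}(f^2+|\nabla f|^2)$.
Hence there is a $\beta\in(0,1/4)$ such that
\begin{equation}\label{neum}
  \int_{\tilde Y}|\nabla f|^2
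  \ge\beta\int_{\tilde Y}f^2+\beta\int_{\partial\tilde Y}f^2
\end{equation}
for all smooth $f$ on $\tilde Y$ with compact support,
with no condition on the boundary.

For $N\ge1$, let $Y_N$ be an $N$-fold cyclic covering of $Y$ with two boundary
circles, each of length $N$, as in the proof of Theorem \ref{main4}.
Fix a smooth convex function $j_0$ on $\R$ with $j_0(t)=1/4$ for $t\le-2$ and
$j_0(t)=e^t$ for $t\ge-1$.
For $L\ge1$, set $b=L+2+\ln N$ and endow $F=[-b,b]\times\R/\Z$ with the metric
\begin{equation*}
  dr^2+j(r)^2d\vartheta^2,\quad\text{where $j(r)=j_0(|r|-L-2)$.}
\end{equation*}
Near $\partial F$, this is the metric of the cusps missing from $Y_N$.
By gluing, we obtain a closed orientable surface $S=Y_N\cup F$ of genus $N+1$ with
a smooth metric.
Here and below, $k$, $s_0$, $L_0$, and $C$ denote positive constants independent of
$N$ and $L$. We have $-k^2\le K\le0$ and
\begin{equation}\label{geom}
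\begin{gathered}
  L/2\le|F|\le|S|\le C(L+N),\qquad b\le\diam S\le2b+C,\\
  s_0\le\sys(S)\le1/4.
\end{gathered}
\end{equation}
For the diameter, note that each point of $Y_N$ is within distance $\diam Y$ of
$\partial F$.
For the systole, note that a loop of length less than $1$ lies in $F$ or in the
$1$-neighborhood of $Y_N$, and that the latter covers a fixed compact surface.

\begin{proof}[Proof of Proposition \ref{opt}]
Let $\mu>0$ be the first eigenvalue of $F$ with the Robin condition
$\partial w/\partial\mathbf n=-\beta w$, where $\mathbf n$ is the outer normal.
It is the minimum of $(\int_F|\nabla w|^2+\beta\int_{\partial F}w^2)/\int_Fw^2$.
Testing with $\cos(\pi r/2L)$ on $\{|r|\le L\}$ gives $\mu\le\pi^2/(4L^2)$.
We assume that $L\ge L_0$, with $L_0$ so large that $\mu\le\beta/4$.
The positive eigenfunction $w$ is unique up to scale and hence depends only on
$|r|$.
We normalize it by $w=1$ on $\partial F$.
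Since $(jw')'=-\mu jw<0$, it decreases with $|r|$.

Let $\tilde F$ be the preimage of $F$ in $\tilde S$ and $f\in C_c^\infty(\tilde S)$.
The computation leading to \eqref{gst1}, with the lift of $w$ in place of $u$, gives
\begin{equation*}
  \int_{\tilde F}|\nabla f|^2+\beta\int_{\partial\tilde F}f^2
  -\mu\int_{\tilde F}f^2=\int_{\tilde F}w^2|\nabla(f/w)|^2\ge0.
\end{equation*}
Since $Y_N$ is incompressible, the components of its preimage in $\tilde S$ are
copies of $\tilde Y$.
Adding \eqref{neum} for all of them, we get $\lambda_0(\tilde S)\ge\mu$.

On the other hand, Green's formula gives $\mu\int_Fw=\beta|\partial F|$ and
$\int_F|\nabla w|^2=\mu\int_Fw^2-\beta|\partial F|$. Hence
\begin{equation*}
  \int_F|\nabla w|^2-\mu\int_F(w-1)^2=\beta|\partial F|-\mu|F|.
\end{equation*}
Since $w-1$ vanishes on $\partial F$, we conclude that
\begin{equation}\label{gap1}
  \Lambda(S)-\lambda_0(\tilde S)\le\lambda_0(F)-\mu
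  \le\frac{\beta|\partial F|}{\int_F(w-1)^2}.
\end{equation}

(1) If $2\mu|F|\le\beta|\partial F|$, then
$\int_F(w-1)\ge\beta|\partial F|/(2\mu)$,
and \eqref{gap1} and the Schwarz inequality give
\begin{equation}\label{gap2}
  \Lambda(S)-\lambda_0(\tilde S)\le\frac{4\mu^2|F|}{\beta|\partial F|}.
\end{equation}
Let $L\ge\max\{N,L_0\}$.
Then $\mu|F|\le C/L$ and $|\partial F|=2N$, so that \eqref{gap2} applies if $L_0$
is large enough.
Since $\mu\le\lambda_0(\tilde S)$ and $\mu\le\pi^2/(4L^2)$, we get
\begin{equation*}
  \frac{\Lambda(S)}{\lambda_0(\tilde S)}\le1+\frac C{NL}
  \quad\text{and}\quad
  \Lambda(S)-\lambda_0(\tilde S)\le\frac C{NL^3}.
\end{equation*}
By \eqref{geom} and since $|\chi(S)|=2N$, these are the asserted inequalities.
Moreover, $\sys(S)^2/|S|\to0$ as $L\to\infty$.

(2) Let $L=L_0$.
As a function of $t=b-|r|\in[0,\ln N]$, $w$ solves $\ddot w-\dot w+\mu w=0$ with
$w(0)=1$ and $\dot w(0)=\beta$.
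Let $\alpha$ be the smaller root of $\alpha(1-\alpha)=\mu$.
Then $\alpha\le2\mu\le\beta/2\le1/8$ and
\begin{equation*}
  w=ae^{(1-\alpha)t}+(1-a)e^{\alpha t},
  \quad\text{where}\quad a=\frac{\beta-\alpha}{1-2\alpha}\in[\beta/2,1].
\end{equation*}
By monotonicity, $w\ge\beta N^{7/8}/2$ on $\{|r|\le L\}$.
For large $N$, \eqref{gap1} now gives
$\Lambda(S)-\lambda_0(\tilde S)\le CN^{-3/4}$,
whereas $\ln N\le\diam S\le2\ln N+C$.
\end{proof}

\subsection{On the curvature assumption}\label{suscur}
Without a curvature bound, neither $\Lambda(S)/\lambda_0(\tilde S)-1$ nor
$\Lambda(S)-\lambda_0(\tilde S)$ is bounded away from zero by the topology,
a lower bound for the systole, and an upper bound for the area.
To see this, let $Y$ be a closed hyperbolic surface with a small round disc removed.
Its preimage in the hyperbolic plane is a non-amenable covering of $Y$ and
satisfies \eqref{neum} for some $\beta>0$, by the same argument as above.
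Close up $Y$ by a rotationally symmetric disc $F$ of area at most $3$ which has the
original metric in a fixed neighborhood of its boundary and contains a flat
cylinder of length $2L$ and circumference $1/L$.
As $L\to\infty$, the areas of the resulting surfaces $S$ are bounded,
and their systoles are bounded away from zero.
The proofs of $\mu\le\pi^2/(4L^2)$, of $\mu\le\lambda_0(\tilde S)$, and of
\eqref{gap2} apply without change for large $L$.
Hence $\Lambda(S)-\lambda_0(\tilde S)\to0$ and $\Lambda(S)/\lambda_0(\tilde S)\to1$.

\subsection{Surfaces of infinite type}\label{susinf}
Let $S$ be an infinite cyclic covering of a closed hyperbolic surface.
Then $\lambda_0(S)=0$ by amenability.
Since test functions can be moved off any compact set by covering transformations,
we have $\lambda_{\ess}(S)=0<\lambda_0(\tilde S)$.
On the other hand, $\pi_1(S)$ is free and not cyclic, and the covering group acts
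cocompactly.
Hence Theorem \ref{main2} applies with some $R$,
and $\Lambda(S)>\lambda_0(\tilde S)$.
Thus the condition $\lambda_{\ess}(S)>\lambda_0(\tilde S)$ of \cite{BMM3} is no
longer necessary for surfaces of infinite type.

\subsection{Non-amenable subgroups}
Proposition \ref{hardy} does not involve amenability.
For closed $M$, it gives a constant $c>0$ such that
$\lambda_0(F)\ge\lambda_0(\Gamma_F\backslash\tilde M)+c$ for all domains $F$ with
$\Gamma_F\ne\Gamma$.

\subsection{Questions}
We have not determined the best numerical constants in Theorems \ref{main3} and
\ref{main4}.
A more substantial problem concerns the eigenvalue $\lambda_{2g-2}$ of closed
hyperbolic surfaces: is $\lambda_{2g-2}-1/4$ bounded from below by a positive
function of the systole alone?
By Theorem \ref{main4}, such a bound does not hold for $\Lambda-1/4$, so it cannot
be derived from the inequality $\lambda_{2g-2}>\Lambda$.

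\begin{thebibliography}{BMM3}

\bibitem[BMM1]{BMM1}
W.~Ballmann, H.~Matthiesen, and S.~Mondal,
\emph{Small eigenvalues of closed surfaces}.
J. Differential Geom. 103 (2016), 1--13.

\bibitem[BMM2]{BMM2}
W.~Ballmann, H.~Matthiesen, and S.~Mondal,
\emph{Small eigenvalues of surfaces of finite type}.
Compos. Math. 153 (2017), 1747--1768.

\bibitem[BMM3]{BMM3}
W.~Ballmann, H.~Matthiesen, and S.~Mondal,
\emph{On the analytic systole of Riemannian surfaces of finite type}.
Geom. Funct. Anal. 27 (2017), 1070--1105; arXiv:1611.00925.

\bibitem[BMP]{BMP}
W.~Ballmann, H.~Matthiesen, and P.~Polymerakis,
\emph{On the bottom of spectra under coverings}.
Math. Z. 288 (2018), 1029--1036; arXiv:1701.02130.

\bibitem[Br]{Br}
R.~Brooks, \emph{The bottom of the spectrum of a Riemannian covering}.
J. Reine Angew. Math. 357 (1985), 101--114.

\bibitem[BZ]{BZ}
Yu.~D.~Burago and V.~A.~Zalgaller, \emph{Geometric inequalities}.
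Springer, 1988.

\bibitem[Bu1]{Bu1}
P.~Buser, \emph{A note on the isoperimetric constant}.
Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 213--230.

\bibitem[Bu2]{Bu2}
P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}.
Birkh\"auser, 1992.

\bibitem[Ep]{Ep}
D.~B.~A.~Epstein, \emph{Curves on 2-manifolds and isotopies}.
Acta Math. 115 (1966), 83--107.

\bibitem[Gr]{Gr}
M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}.
Birkh\"auser, 1999.

\bibitem[Li]{Li}
P.~Li, \emph{Geometric analysis}. Cambridge University Press, 2012.

\bibitem[Mo]{Mo}
S.~Mondal,
\emph{Systole and $\lambda_{2g-2}$ of closed hyperbolic surfaces of genus $g$}.
Enseign. Math. 60 (2014), 3--24; arXiv:1305.4741.

\bibitem[OR]{OR}
J.-P.~Otal and E.~Rosas,
\emph{Pour toute surface hyperbolique de genre $g$, $\lambda_{2g-2}>1/4$}.
Duke Math. J. 150 (2009), 101--115.

\bibitem[PR]{PR}
L.~E.~Payne and M.~E.~Rayner,
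\emph{An isoperimetric inequality for the first eigenfunction in the fixed membrane
problem}. Z. Angew. Math. Phys. 23 (1972), 13--15.

\bibitem[PS]{PS}
G.~P\'olya and G.~Szeg\H o,
\emph{Isoperimetric inequalities in mathematical physics}.
Princeton University Press, 1951.

\bibitem[Po1]{Po1}
P.~Polymerakis, \emph{Coverings preserving the bottom of the spectrum}.
arXiv:1811.07844.

\bibitem[Po2]{Po2}
P.~Polymerakis, \emph{Normal covering spaces with maximal bottom of spectrum}.
arXiv:2110.06070.

\bibitem[SC]{SC}
L.~Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}.
Cambridge University Press, 2002.

\bibitem[SS]{SS}
P.~Stollmann and G.~Stolz,
\emph{Lower bounds for Dirichlet Laplacians and uncertainty principles}.
arXiv:1808.04202.

\bibitem[Su]{Su}
D.~Sullivan, \emph{Related aspects of positivity in Riemannian geometry}.
J. Differential Geom. 25 (1987), 327--351.

\end{thebibliography}

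\end{document}
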